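\documentclass{amsart}
\usepackage{amssymb,latexsym}
\title{Hochschild and cyclic homology of Boutet de Monvel's algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}
\newtheorem{thm}{Theorem}
\newtheorem{pro}{Proposition}
\newtheorem{lem}[pro]{Lemma}
\newtheorem{cor}[pro]{Corollary}

\newcommand{\pf}{{\em Proof}: }
\newcommand{\cqd}{\hfill$\Box$\medskip}
\newcommand{\co}{{\mathbb C}}
\newcommand{\re}{{\mathbb R}}
\newcommand{\rp}{\overline{\mathbb R}_{+}}
\newcommand{\bx}{\partial X}
\newcommand{\six}{S^{*}\dot X}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\cB}{{\mathcal B}}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\cG}{{\mathcal G}}
\newcommand{\cI}{{\mathcal I}}
\newcommand{\cP}{{\mathcal P}}
\newcommand{\cQ}{{\mathcal Q}}
\newcommand{\cR}{{\mathcal R}}
\newcommand{\cS}{{\mathcal S}_{+}}
\newcommand{\cT}{{\mathcal T}}
\newcommand{\cW}{{\mathcal W}}
\newcommand{\ak}{{\mathfrak A}/{\mathfrak K}}
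\newcommand{\lau}{\co(\!(r^{-1})\!)}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\Op}{Op}
\DeclareMathOperator{\op}{op}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\TR}{TR}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\Ch}{Ch}
\DeclareMathOperator{\Td}{Td}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Br}{Bar}

\begin{document}

\begin{abstract}
Let $X$ be a compact connected manifold of dimension at least two with nonempty boundary,
and let $\cA$ be the algebra of operators of all integer orders and all classes in
Boutet de Monvel's calculus on $X$, modulo regularizing operators. We compute the
Hochschild, cyclic and periodic cyclic homology of $\cA$. Collapsing the fibers of the
cosphere bundle over $\bx$ gives a closed manifold $Y$, and we prove that
$HH_k(\cA)\simeq H_k(Y)\oplus H_{k-1}(Y)$. The isomorphism is explicit: its two components
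are localizations of the noncommutative residue and of the Fredholm index. We also determine
the continuous cohomology, and the homology of the algebra of operators itself. We then prove
an index theorem of Nest--Tsygan type. The Chern character of a K-theory class of the
C$^*$-algebra of symbols has vanishing residue component, and its index component is
Poincar\'e dual to the product of the topological Chern character with the Todd class.
\end{abstract}
\maketitle

\section{Introduction}\label{intr}

\subsection{The algebra}
Throughout, $X$ is a compact connected manifold of dimension $n\geq2$, with nonempty boundary
$\bx$ and interior $\dot X$, contained in a closed $n$-manifold $\tilde X$. Elliptic boundary
value problems on $X$ and their parametrices belong to the calculus of Boutet de Monvel
\cite{B}. We work with its operators
\[
A=P_++G:C^\infty(X)\longrightarrow C^\infty(X).
\]
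Here $P$ is a classical pseudodifferential operator of integer order on $\tilde X$ with the
transmission property, $P_+$ is its truncation to $X$, and $G$ is a classical singular Green
operator. Trace and Poisson operators are added in \ref{vb}. We refer to \cite{G,RS,S} for the
calculus.

The operators of order at most $m$ and class at most $d$ form a Fr\'echet space $\cB^{m,d}$.
Composition is continuous, and the union $\cB$ of these spaces is an algebra. Its ideal $\cR$ of
regularizing operators consists of the finite sums $R+\sum R_j\gamma_j$, where $\gamma_j$ is the
$j$-th normal derivative at $\bx$, and $R$ and the $R_j$ have smooth kernels. The operator trace
$\Tr$ is defined on $\cR$ and vanishes on $[\cB,\cR]$. Our main object is the algebra of complete
symbols
\[
\cA=\cB/\cR.
\]
The image $\cA^{m,d}$ of $\cB^{m,d}$ is nuclear, since it is a closed subspace of a countable
product of spaces of smooth functions. So is $\cB^{m,d}$, which is an extension of $\cA^{m,d}$ by a
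space of smooth kernels. The Hochschild $k$-chains of $\cA$ are the elements of the union of the
completed tensor powers $(\cA^{m,d})^{\hat\otimes(k+1)}$, and similarly for $\cB$.

Let ${\mathfrak A}$ be the norm closure of $\cB^{0,0}$ on $L^2(X)$, and ${\mathfrak K}$ the ideal of
compact operators. Melo, Nest and Schrohe \cite{MNS} studied the K-theory of $\ak$ as the first
step in a program. The other steps were to compute the Hochschild and cyclic cohomology of the
calculus, and to treat the index problem in the manner of Nest and Tsygan \cite{NT}. This paper
carries out that computation and proves the corresponding index theorem.

\subsection{Complete symbols}\label{symb}
Put $\cS={\mathcal S}(\rp)$, with variable $t$. Let $\cT=\cS\oplus\bigoplus_{j\geq0}\co\gamma_j$ be the space
of functionals $u\mapsto\int\varphi u+\sum c_ju^{(j)}(0)$ on $\cS$. Then $\cG_1=\cS\otimes\cT$, with the
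tensor product completed in each class, is the algebra of singular Green operators on the
half-line. The pairing between $\cT$ and $\cS$ defines its trace $\tr$. We write $\kappa_su(t)=u(st)$.

Let $U\simeq\re^{n-1}\times\rp$ be a boundary chart, with coordinates $(x',x_n)$. An element of $\cA$
with compact support in $U$ is the same thing as a pair $(p,g)$ of formal sums
\[
p=\sum_{j\leq m}p_j(x,\xi),\qquad g=\sum_{j\leq m}g_j(x',\xi'),
\]
all of whose terms are supported over one compact subset of $U$, subject to two conditions.
First, $p_j$ is smooth for $\xi\neq0$ and homogeneous of degree $j$, and
$p_j(x,\xi)-(-1)^jp_j(x,-\xi)$ is flat (vanishes to infinite order) on $\{x_n=0,\ \xi'=0\}$.
Second, $g_j$ is a smooth $\cG_1$-valued function for $\xi'\neq0$, of class bounded independently
of $j$, and $g_j(x',s\xi')=s^j\kappa_sg_j(x',\xi')\kappa_s^{-1}$ for $s>0$.

The product is determined by two rules. The interior symbols $p$ multiply by the Leibniz
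formula $\sum\frac1{\alpha!}\partial_\xi^\alpha p\,D_x^\alpha q$. The complete boundary symbols
\[
\sum_{j,k}\frac{t^k}{k!}(\partial_{x_n}^kp_j)(x',0,\xi',D_t)_++g(x',\xi')
\]
multiply by the Leibniz formula in $(x',\xi')$. In particular, the pairs $(p,0)$ with $p$ flat at
$x_n=0$ form an ideal. We call them the {\em flat} elements.

Let $Y$ be obtained from the cosphere bundle $S^*X$ by collapsing each fiber over $\bx$ to a point,
and let $\pi:Y\to X$ be the projection. Thus $Y=\six\cup\bx$. In a collar we use the map
$(x',x_n,\omega)\mapsto(x',e^{-1/x_n}\omega)\in T^*X|_{\bx}$, where $\omega$ is a unit covector, to define a
smooth structure. Then $Y$ is a closed connected orientable manifold of dimension $2n-1$. A smooth
function on $Y$ is, near $\bx$, the sum of a function of $x'$ and of a function which is flat at $x_n=0$.

The space $Y$ is homeomorphic to the boundary of $\{|\xi|^2\leq\rho(x)\}\subset T^*X$, where $\rho$ is a
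boundary defining function, and this domain retracts onto $X$. Since $X$ has a nowhere vanishing
covector field (\cite{MNS}, Proposition~9), $\pi$ has a section. Lefschetz duality therefore gives
\begin{equation}\label{HY}
H_k(Y)\simeq H_k(X)\oplus H^{2n-1-k}(X).
\end{equation}
All homology and cohomology groups have complex coefficients.

Every $a\in\cA$ has a closed {\em support} in $Y$. A point of $\six$ lies outside it if $p$ vanishes in a
conic neighborhood of that point. A point of $\bx$ lies outside it if $p$ and $g$ vanish over a
neighborhood of that point in $X$. We have $\supp ab\subset\supp a\cap\supp b$. Hence, for open
$V\subset Y$, the set $\cA_V=\{a;\ \supp a\subset V\}$ is an ideal.

Choose a partition of unity $\{\psi_l\}$ on $X$, subordinate to charts. For $f\in C^\infty(Y)$, let $\Op f$ be
the sum of the elements whose complete symbol in the $l$-th chart is $(\psi_lf,0)$. Then $\Op1=1$
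and $\supp\Op f\subset\supp f$. So partitions of unity on $Y$ give partitions of unity in $\cA$. Moreover,
$(\Op f)\,a=a$ whenever $f=1$ near $\supp a$.

\subsection{Statement of results}\label{results}
Two cocycles on $\cA$ govern its homology. The first is the noncommutative residue $\res$ of
Fedosov, Golse, Leichtnam and Schrohe \cite{FGLS}. It is a continuous trace on $\cA$. On elements
supported in $\six$, it is a nonzero multiple of the integral of $p_{-n}$ over the cosphere bundle.
The second is the index cocycle
\[
\ind(a_0\otimes a_1)=\TR\,[A_1,A_0],
\]
where $A_j\in\cB$ represents $a_j$ and $\TR$ is any linear extension of $\Tr$ to $\cB$. Its value on
$a^{-1}\otimes a$ is the Fredholm index of $a$.

Fix a finite open cover $\{V_i\}$ of $Y$ such that every nonempty intersection
$V_I=V_{i_0}\cap\dots\cap V_{i_q}$ is contractible. The tuples $I=[i_0,\dots,i_q]$ with $V_I\neq\emptyset$ span a
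complex $(N_*,\partial)$ with homology $H_*(Y)$. Let $\{f_i\}$ be a partition of unity subordinate to the
cover, put $e_i=\Op f_i$, and define
\begin{equation}\label{mu}
\begin{split}
\mu_{\res}(a_0\otimes\dots\otimes a_k)&=\sum\res(a_0e_{i_0}a_1e_{i_1}\cdots a_ke_{i_k})\,[i_0,\dots,i_k],\\
\mu_{\ind}(a_0\otimes\dots\otimes a_k)&=\sum\ind(a_0e_{i_0}\cdots a_{k-1}e_{i_{k-1}}\otimes a_k)\,[i_0,\dots,i_{k-1}].
\end{split}
\end{equation}
Our main result, Theorem~\ref{main}, is that these two maps induce an isomorphism
\begin{equation}\label{answer}
HH_k(\cA)\simeq H_k(Y)\oplus H_{k-1}(Y),
\end{equation}
and that Connes' operator $B$ is trivial, in the strong sense that the mixed complex of $\cA$ is
quasi-isomorphic to its homology with zero differentials. Consequently,
\begin{equation}\label{answer2}
HC_k(\cA)\simeq\bigoplus_{j\geq0}HH_{k-2j}(\cA),\qquad HP_i(\cA)\simeq H_{[i]}(Y)\oplus H_{[i+1]}(Y),
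\end{equation}
where $H_{[i]}$ is the sum of the groups of degree congruent to $i$ modulo 2. The continuous
cohomology groups are the duals of these (Corollary~\ref{dual}). For $\cB$ the answer is the same,
except that the summand $H_0(Y)$ of $HH_1$ is missing (Theorem~\ref{operators}).

The reason behind (\ref{answer}) is local. Theorem~\ref{local} says that $\cA_V$ has two-dimensional
Hochschild homology for suitable small neighborhoods $V$ of any point of $Y$, including the points
of $\bx$. At the boundary this is the result of a cancellation: the homology of the singular Green
symbols is exactly absorbed by that of a part of the interior symbols (Lemma~\ref{cancel}).
To pass from the Hochschild complex to a complex in which this can be seen, we use the criterion of
Lemma~\ref{criterion}. It requires exactness only for complexes with two tensor factors. In this way
we avoid the spectral sequence of the order filtration, whose convergence would require control of
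the order and of the class in arbitrarily many factors.

In Section~\ref{index} we turn to the index problem. There is a canonical isomorphism
$\sigma:K_i(\ak)\to K^i(Y)$, and a Chern character $\Ch:K_i(\ak)\to HP_i(\cA)$. Theorem~\ref{RR} states
that, for all $u\in K_i(\ak)$ and $\alpha\in H^p(Y)$,
\begin{equation}\label{RRf}
\mu_{\res}(\Ch u)=0,\qquad
\langle\alpha,\mu_{\ind}(\Ch u)\rangle=c_p\int_Y\alpha\,\ch(\sigma u)\,\Td .
\end{equation}
Here $\Td=\pi^*\Td(TX\otimes\co)$, and $c_p$ is a universal nonzero constant, with $c_0=1$. It follows that a
periodic cyclic class comes from $K_*(\ak)\otimes\co$ if and only if its residue component vanishes
(Corollary~\ref{image}).

\subsection{Related results}
For a closed manifold $M$, Wodzicki \cite{W3} and Brylinski and Getzler \cite{BG} showed that the
Hochschild homology of the algebra of complete symbols is the homology of $S^*M\times S^1$.
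Formula (\ref{answer}) has the same shape, with $Y$ in the place of $S^*M$. Their work was extended to
the cusp calculus by Melrose and Nistor \cite{MN}, and to algebras defined by groupoids by Benameur
and Nistor \cite{BN}. Those calculi have no singular Green operators and no transmission condition.

For Boutet de Monvel's algebra, the case of degree zero is the theorem of \cite{FGLS} that the
continuous traces on $\cA$ are the multiples of $\res$. For higher degrees, \cite{MNS} refers to work of
Nest and Schrohe. We know of no published version of it and have not used it. Particular cyclic
cocycles on algebras of {\em principal} symbols, related to Fedosov's index formula \cite{F}, were
constructed by Aastrup, Nest and Schrohe \cite{ANS} and by Boltachev and Savin \cite{BS}.

The computation of $K_*(\ak)$ was completed by Melo, Schick and Schrohe \cite{MSS}, and the
isomorphism $\sigma$ is taken from \cite{MSS2}. The components of (\ref{RRf}) in $H_0(Y)$ are Gaarde's theorem
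that the residue vanishes on projections \cite{Ga} and Boutet de Monvel's index theorem. The other
components are analogues of the localized indices of Connes and Moscovici \cite{CM}. On closed
manifolds, Perrot \cite{P} identified the index cocycle with the Todd class by an algebraic argument.
Our proof of (\ref{RRf}) uses the Atiyah--Singer theorem and Wodzicki's theorem on the residue of
projections, so it is not a new proof of either.

Several tools are borrowed. Excision for H-unital algebras is due to Wodzicki \cite{W4}, and its
extension to nuclear Fr\'echet algebras without linear sections to Meyer \cite{Me2}. The use of the
Koszul complex of the Weyl algebra goes back to the homology of differential operators \cite{W2}. The
passage from a local computation to a global one follows the idea of the trace density of Nest and
Tsygan. Lemma~\ref{cancel} is the counterpart of the vanishing of K-theory in \cite{MNS}, Lemma~7. It rests
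on the familiar formula for the trace of a commutator of Wiener--Hopf operators \cite{F}.

\subsection{Vector bundles}\label{vb}
Let $E\neq0$ and $F$ be vector bundles over $X$ and $\bx$. The homology is unchanged if $\cB$ is replaced
by the algebra of all $2\times2$ matrices of the calculus acting on $C^\infty(E)\oplus C^\infty(F)$, and $\cA$ by the
corresponding quotient. Indeed, both bundles are summands of trivial ones, and the identity of
$C^\infty(\bx)$ equals $\gamma_0K$ for a Poisson operator $K$. Hence the two algebras are corners, defined by
full idempotents, of the algebra for $(E\oplus\co,F)$. The homotopies that prove Morita invariance
(\cite{L}, 1.2 and 2.2) are finite formulas, and so they extend to completed tensor products.

\section{Excision and the Koszul complex}\label{tools}

By a {\em space} we mean the union $E$ of an increasing sequence of nuclear Fr\'echet spaces $E_i$, its
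{\em steps}, with continuous inclusions. A map between spaces is required to send each step
continuously into some step. We put $E\otimes F=\bigcup E_i\hat\otimes F_i$; the inclusions stay injective by
nuclearity. Algebras and modules are spaces whose products are maps in this sense. Algebras need not
have a unit. Exactness and homology are always meant algebraically.

\begin{lem}\label{exact}
Let $E\xrightarrow{f}F\xrightarrow{g}G$ be exact. Then each $Z_i=F_i\cap\ker g$ is contained in some $f(E_j)$, and the
sequence remains exact after tensoring with any space $H$.
\end{lem}
\pf The images of the Fr\'echet spaces $P_j=\{(e,z)\in E_j\times Z_i;\ f(e)=z\}$ exhaust $Z_i$. By Baire's theorem
and the open mapping theorem, one $P_j$ maps onto $Z_i$. Then $P_j\hat\otimes H_l$ maps onto $Z_i\hat\otimes H_l$.
By nuclearity, $Z_i\hat\otimes H_l$ is the kernel of $g\otimes1$ in $F_i\hat\otimes H_l$. \cqd

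Thus tensor products preserve quasi-isomorphisms and resolutions. We use this without further
comment.

For a bimodule $M$ over $A$, let $C(A,M)=(M\otimes A^{\otimes\bullet},b)$ be the Hochschild complex. For a right
module $M$ over $J$, let $\Br(M,J)=(M\otimes J^{\otimes\bullet},b')$, where $b'$ is $b$ without its last term. The algebra
$J$ is {\em H-unital} if $\Br(J,J)$ is exact. The ideals $\cA_V$ are H-unital: a cycle $z$ satisfies $ez=z$ for a
suitable $e=\Op f\in\cA_V$, and then $z=b'(e\otimes z)$.

The next lemma is Wodzicki's. We recall the proof from \cite{GG}, to show that it applies to our spaces.

\begin{lem}\label{excision}
Let $J$ be an ideal in $A$.

{\em(a)} If $M$ is an $A$-bimodule and $\Br(M,J)$ is exact, then $C(J,M)\to C(A,M)$ is a quasi-isomorphism.

{\em(b)} Let $0\to J\to A\to A'\to0$ be an exact sequence of algebras, with $J$ H-unital. Then
$C(A,M)\to C(A',M)$ is a quasi-isomorphism for every $A'$-bimodule $M$.
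\end{lem}
\pf (a) Filter $C(A,M)$ by the subcomplexes $F_p$ given in degree $k\geq p$ by $M\otimes J^{\otimes(k-p)}\otimes A^{\otimes p}$, and
equal to everything in lower degrees. Up to a shift, $F_p/F_{p-1}$ is the quotient of the exact complex
$\Br(M,J)\otimes A^{\otimes p}$ by the exact subcomplex $\Br(M,J)\otimes J\otimes A^{\otimes(p-1)}$. So it is exact.

(b) Let $G_p$ be the quotient of $C(A,M)$ in which the first $p$ copies of $A$ are replaced by $A'$. Up to a
shift, the kernel of $G_p\to G_{p+1}$ is $C(A,N)$. Here $N=M\otimes A'^{\otimes p}\otimes J$, and $A$ acts on the left through
$M$ and on the right through $J$. By (a), this kernel is quasi-isomorphic to $C(J,N)$. Since $JN=0$, we have
$C(J,N)=\Br(N,J)$, which is exact. \cqd

Let $W$ be the Weyl algebra generated by $x_1,\dots,x_n,\partial_1,\dots,\partial_n$. For a unital $W$-bimodule $M$, let
$L(M)=M\otimes\Lambda^\bullet\co^{2n}$ be the Koszul complex of the $2n$ commuting operators $\ad x_j$ and $\ad\partial_j$.
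Antisymmetrization gives a natural homotopy equivalence $L(M)\to C(W,M)$, because both complexes come
from free resolutions of the bimodule $W$.

Suppose that $J$ is an ideal in an algebra $A$ which contains $W$ as a unital subalgebra. We write $J\boxtimes J$
for $J\otimes J$ with the inner bimodule structure $w(a\otimes c)w'=aw'\otimes wc$. We say that $J$ is {\em $W$-idempotent}
if multiplication makes $L(J\boxtimes J)$ a resolution of $J$.

\begin{lem}\label{criterion}
If $J$ is $W$-idempotent, then $J$ is H-unital and $L(J)\to C(A,J)$ is a quasi-isomorphism.
\end{lem}
\pf Put $R=\Br(J,J)$, so that $R_k=J^{\otimes(k+1)}$. Consider the double complex
\[
D_{k,l}=J^{\otimes k}\otimes L_l(J\boxtimes J)=R_k\otimes\Lambda^l\co^{2n}\otimes J,
\]
with $b'\otimes1$ and the Koszul differential. By hypothesis, multiplication of the last two factors is a
quasi-isomorphism from its total complex to $R$.

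Assume that $R$ is exact in degrees less than $k$, and let $z\in R_k$ be a cycle. It is homologous to the image
of a total cycle $w=\sum w_l$, with $w_l\in D_{k-l,l}$. Each complex $D_{\bullet,l}$ is exact in degrees less than $k$.
Subtracting boundaries, starting from the largest $l$, we may therefore assume that $w=w_0$. Then
$(b'\otimes1)w_0=0$. If we regard $w_0$ as an element of $R_{k+1}$, its image in $R_k$ is consequently $\pm b'w_0$. So $z$ is
a boundary, and $J$ is H-unital by induction.

For $A_1,A_2\in\{W,A\}$, let $Z(A_1,A_2)=C(A_2,C(A_1,J\boxtimes J))$, where $A_2$ acts through the outer bimodule
structure. Exchanging the two copies of $J$ identifies $Z(A_1,A_2)$ with $Z(A_2,A_1)$. The complex
$C(A_1,J\boxtimes J)$ is a resolution of $J$. For $A_1=W$ this is the hypothesis, and for $A_1=A$ it follows from
H-unitality and Lemma~\ref{excision}(a). Hence the vertical arrows in the commutative square
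\[
\begin{array}{ccc}
Z(A,W)&\longrightarrow&Z(A,A)\\ \downarrow&&\downarrow\\ C(W,J)&\longrightarrow&C(A,J)
\end{array}
\]
are quasi-isomorphisms. So is the top arrow, which the exchange identifies with $Z(W,A)\to Z(A,A)$. The
same then holds for the bottom arrow. \cqd

\section{The half-space}\label{half}

Let $U\simeq\re^{n-1}\times\rp$ be a boundary chart, and write $\cA_U$ for $\cA_{\pi^{-1}(U)}$. The Weyl algebra acts on $\cA_U$
on both sides, by composition. We need the following algebras, all with compact supports in $U$:
\begin{itemize}
\item $\Sigma$, all interior symbols, without the transmission condition;
\item $\cG\subset\cA_U$, the pairs $(0,g)$, and $\cP=\cA_U/\cG\subset\Sigma$;
\item $\cP_0\subset\cP$, the symbols which are flat on $\{x_n=0,\ \xi'=0\}$;
\item $\cI\subset\cP_0$, the symbols which are flat at $x_n=0$; they also form an ideal in $\cA_U$;
\item $\cQ$, the Taylor series of elements of $\Sigma$ along $\{x_n=0,\ \xi'=0,\ \xi_n>0\}$.
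\end{itemize}
Borel's lemma and the transmission condition give $\cP/\cP_0\simeq\cQ$.

An {\em orthant} $\Gamma$ is a nonempty intersection of one or more of the half-spaces $\{\pm\xi_l>0\}$. We take it in
$\xi$-space for $\cP_0$ and in $\xi'$-space for $\cG$. A subscript $\Gamma$ denotes the ideal of those elements whose terms are
all supported in one closed subcone of $\Gamma$. If $\xi_l$ has no zero on $\Gamma$, we use the coordinates $r=|\xi_l|$ and
$\eta=(\xi_j/r)_{j\neq l}$, in which $\eta$ ranges over a product of intervals. A {\em box} is an open subset of $\six$ which
is a product of intervals in such coordinates $(x,\eta)$, for some chart in $\dot X$.

\begin{lem}\label{one}
{\em(a)} The sequence $0\to E\otimes E'\xrightarrow{t\otimes1-1\otimes t}E\otimes E'\to E''\to0$, whose last map is multiplication, is exact in
the following cases, where $I$ is an open interval or $\rp$:
\begin{enumerate}
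\item $E=E'=E''$ is one of $C_c^\infty(I)$, $\co[[t]]$, $\co(\!(t^{-1})\!)$;
\item $0\in I$, $E=C_c^\infty(I)$, and $E'=E''=\co[[t]]$;
\item $E=E''=\cT$ and $E'=\cS$.
\end{enumerate}

{\em(b)} The Koszul complex of the two operators $e\otimes u\mapsto et\otimes u-e\otimes tu$ and
$e\otimes u\mapsto e\partial_t\otimes u-e\otimes\partial_tu$ on $\cT\otimes\cS$ is a resolution of $\co$, with augmentation $e\otimes u\mapsto e(u)$.
\end{lem}
\pf (a) In case (1), a function or series which vanishes on the diagonal is uniquely divisible by $t-t'$. For
Laurent series, note that $t-t'=tt'(t'^{-1}-t^{-1})$.

In case (2), the equation $(t-t')\sum g_kt'^k=\sum f_kt'^k$ forces $g_k=t^{-k-1}\sum_{j\leq k}t^jf_j$. These functions are
all smooth exactly when $\sum f_kt'^k$ has image zero in $\co[[t]]$.

In case (3), the product of $e$ and $u$ is the functional $v\mapsto e(uv)$. On the summand $\cS$ of $\cT$ we again
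divide by $t-t'$, now in the Schwartz space of the quadrant. We filter the other summand by the class. Since
$\gamma_jt=j\gamma_{j-1}$, each graded piece is the exact sequence $0\to\cS\xrightarrow{-t}\cS\xrightarrow{\gamma_0}\co\to0$.

(b) By (a), the first operator is injective with cokernel $\cT$. The second operator induces $e\mapsto e\partial_t$ on this
cokernel. It sends $\gamma_j$ to $\gamma_{j+1}$, and $\varphi\in\cS$ to $-\varphi'-\varphi(0)\gamma_0$. Since differentiation is bijective on $\cS$, this
map is injective, and its image is $\{e;\ e(1)=0\}$. \cqd

\begin{lem}\label{idem1}
The algebras $\cQ$, $(\cP_0)_\Gamma$ for an orthant $\Gamma$, and $\cA_V$ for a box $V$, are $W$-idempotent.
\end{lem}
\pf Each of them has the form $J=F\otimes\lau$, where $F$ is a space of functions or series in $(x,\eta)$. Let $(x,\xi)$ and
$(y,\zeta)$ be the variables in the two factors of $J\boxtimes J$. Up to constants, the Koszul operators are
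\[
x_j-i\partial_{\xi_j}-y_j\quad\text{and}\quad\xi_j-\zeta_j-D_{y_j}.
\]
The series $T=\exp(\sum\partial_{\xi_j}D_{y_j})$ is an automorphism of $J\otimes J$, because $\partial_\xi$ lowers the degree. Conjugation by
$T$ turns the Koszul operators into multiplication by $x_j-y_j$ and $\xi_j-\zeta_j$. The Leibniz product is $T$ followed by
restriction to the diagonal.

Let $(\eta',s)$ be the coordinates of $\zeta$. We have $\xi_l-\zeta_l=\pm(r-s)$ and $\xi_j-\zeta_j=r(\eta_j-\eta_j')+\eta_j'(r-s)$. Since $r$ is
invertible, we may replace the $\xi_j-\zeta_j$ by $r-s$ and the $\eta_j-\eta_j'$. Lemma~\ref{one}(a) takes care of $r-s$. It remains to
show that the Koszul complex $\Lambda(F,F)$ of $x-y$ and $\eta-\eta'$ on $F\otimes F$ is a resolution of $F$.

If $F$ is a tensor product of spaces $C_c^\infty(I)$ and $\co[[t]]$, this follows from case (1) of that lemma. The only other
case is that of $\cP_0$ with $\Gamma=\{\pm\xi_n>0\}$. There we have an exact sequence
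\[
0\longrightarrow F\longrightarrow F_1\longrightarrow F_2\longrightarrow0,\qquad
F_1=C_c^\infty(U\times\re^{n-1}),\quad F_2=C_c^\infty(\re^{n-1})\otimes\co[[x_n,\eta]].
\]
By cases (1) and (2), $\Lambda(F_1,F_1)$ resolves $F_1$, while $\Lambda(F_1,F_2)$, $\Lambda(F_2,F_1)$ and $\Lambda(F_2,F_2)$ resolve $F_2$. Hence
$\Lambda(F,F_2)$ is exact and $\Lambda(F,F_1)$ resolves $F$. So $\Lambda(F,F)$ resolves $F$. \cqd

\begin{lem}\label{idem2}
For every orthant $\Gamma$, the algebra $\cG_\Gamma$ is $W$-idempotent.
\end{lem}
\pf Conjugating by $T=\exp(\sum_{j<n}\partial_{\xi_j}D_{y_j})$ as above, we turn the tangential Koszul operators into
multiplication by $x'-y'$ and $\xi'-\zeta'$. The product becomes composition of operators on the diagonal. The two
normal Koszul operators commute with $T$.

The substitution $g\mapsto\kappa_r^{-1}g\kappa_r$ identifies $\cG_\Gamma$ with $F\otimes\lau\otimes\cG_1$, where $F$ is the space of compactly supported
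smooth functions of $(x',\eta)$. It commutes with multiplication by scalar functions, and it turns $x_n$ into $r^{-1}t$ and
$\partial_n$ into $r\partial_t$. By the previous proof, the tangential Koszul complex is a resolution of
\[
F\otimes\lau\otimes\cS\otimes(\cT\otimes\cS)\otimes\cT .
\]
On this space the normal Koszul operators are those of Lemma~\ref{one}(b), acting on the bracketed factor and
multiplied by $r^{-1}$ and $r$. Their Koszul complex therefore resolves $F\otimes\lau\otimes\cG_1$. \cqd

\begin{pro}\label{koszul}
Let $A=W\oplus\cA_U$, with the product given by composition. Then $L(\cA_U)\to C(A,\cA_U)$ is a quasi-isomorphism.
\end{pro}
\pf Call a bimodule $M$ over an algebra $A'\supset W$ {\em good} if $L(M)\to C(A',M)$ is a quasi-isomorphism. If two terms of
a short exact sequence are good, so is the third.

Let $(J,A')$ be $(\cG,A)$ or $(\cP_0,W\oplus\cP)$. The half-spaces $\Gamma_l$ cover the space of nonzero covectors. Choose a
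homogeneous partition of unity $\{\phi_l\}$ subordinate to them. It shows that the alternating \v Cech complex of the
ideals $J_\Gamma$ is a finite resolution of $J$. Each $J_\Gamma$ is good over $A'$, by Lemmas~\ref{criterion}, \ref{idem1} and~\ref{idem2}.
Hence so is $J$.

Moreover, $J$ is H-unital. Indeed, a cycle $z$ of $\Br(J,J)$ is the sum of the cycles $\phi_lz\in\Br(J_{\Gamma_l},J)$, where $\phi_l$ acts
on the first factor by the Leibniz product from the left. The complex $\Br(J_{\Gamma_l},J)$ is exact. This is
Lemma~\ref{excision}(a) for the H-unital ideal $J_{\Gamma_l}$, with $M=J_{\Gamma_l}$ given the zero left action.

Finally, $\cQ$ is good over $W\oplus\cQ$. By Lemma~\ref{excision}(b), applied to the quotient maps $A\to W\oplus\cP\to W\oplus\cQ$, both
$\cP_0$ and $\cQ$ are good over $A$. Since $\cA_U$ has a filtration with quotients $\cG$, $\cP_0$ and $\cQ$, it is good. \cqd

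We now compute the homology of $L(\cA_U)$. Let $\cW$ be the kernel of $\cA_U/\cI\to\cQ$, so that
\begin{equation}\label{wh}
0\longrightarrow\cG\longrightarrow\cW\longrightarrow\cP_0/\cI\longrightarrow0
\end{equation}
is exact.

\begin{lem}\label{cancel}
The complex $L(\cW)$ is exact.
\end{lem}
\pf Let $L^\perp$ be the Koszul complex of the two operators $\ad x_n$ and $\ad\partial_n$. It is enough to show that $L^\perp(\cW)$ is
exact. Let $\Sigma'$ be the space of scalar formal symbols in $(x',\xi')$ with compact support in $x'$.

Conjugation by $\kappa_{|\xi'|}$ identifies $\cG$ with $\Sigma'\otimes\cG_1$. By Lemma~\ref{one}(b), $L^\perp(\cG)$ has homology only in degree zero,
and $\tr$ identifies that homology with $\Sigma'$.

An element of $\cP_0/\cI$ is a formal power series in $x_n$. Its coefficients are symbols $p(x',\xi)$ whose homogeneous terms
are flat at $\xi'=0$. Equivalently, these terms are Schwartz functions of $\xi_n$, depending smoothly on $x'$ and on
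$\xi'\neq0$. The operator $\ad\partial_n=\partial_{x_n}$ is surjective, and its kernel consists of the symbols which are independent of
$x_n$. On this kernel $\ad x_n=i\partial_{\xi_n}$ is injective, and its cokernel is identified with $\Sigma'$ by $p\mapsto(2\pi)^{-1}\int p\,d\xi_n$.
So $L^\perp(\cP_0/\cI)$ has homology $\Sigma'$, in degree one only.

It remains to compute the connecting map of (\ref{wh}). Let $p$ be independent of $x_n$, and let $P$ have symbol
$\psi(x_n)p$, where $\psi$ is a cutoff function equal to one near zero. Differentiating the extension by zero of a function
$u$ produces the extra term $\gamma_0u\otimes\delta(x_n)$. Hence
\[
[\partial_n,P_+]=[\partial_n,P]_++K\gamma_0,\qquad Kv=P(v\otimes\delta)|_{x_n>0}.
\]
The first term defines an element of $\cI$. The Poisson operator $K$ has the symbol-kernel
$(2\pi)^{-1}\int e^{it\xi_n}p\,d\xi_n$. So $\tr(K\gamma_0)=(2\pi)^{-1}\int p\,d\xi_n$, and the connecting map is, up to sign, the identity of $\Sigma'$. \cqd

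\begin{thm}\label{local}
Let $V$ be a box, or let $V=\pi^{-1}(U)$ for a boundary chart $U\simeq\re^{n-1}\times\rp$. Then the homology of $C(\cA,\cA_V)$ is
one-dimensional in degrees $0$ and $1$, and zero in all other degrees.
\end{thm}
\pf By Lemma~\ref{excision}(a), both $C(\cA,\cA_V)$ and $C(W\oplus\cA_V,\cA_V)$ are quasi-isomorphic to $C(\cA_V,\cA_V)$. By
Lemmas~\ref{criterion} and~\ref{idem1}, or by Proposition~\ref{koszul}, we may therefore compute with $L(\cA_V)$.

For a space $M$ of interior symbols, $L(M)$ is the de Rham complex in $(x,\xi)$ with coefficients in $M$, where $L_k$
corresponds to forms of degree $2n-k$. In our cases it is a tensor product of elementary de Rham complexes. Their
cohomology has one generator in each of the following degrees:
\begin{itemize}
\item degree 1, for $C_c^\infty(I)$ with $I$ open, and for the functions in $C_c^\infty(\rp)$ flat at 0;
\item no degree at all, for $C_c^\infty(\rp)$;
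\item degree 0, for $\co[[t]]$;
\item degrees 0 and 1, for $\lau$, and degrees 0 and $n-1$, for $C^\infty(S^{n-1})$.
\end{itemize}
Put $h(M)=\sum z^k\dim H_k(L(M))$. We get $h(\cA_V)=1+z$ for a box, and
\[
h(\Sigma)=0,\qquad h(\cI)=(1+z)(1+z^{n-1}),\qquad h(\cQ)=z^n(1+z).
\]

By Lemma~\ref{cancel}, the composition $\cA_U/\cI\to\Sigma/\cI\to\cQ$ induces an isomorphism on the homology of $L$. So the first of
these two maps is injective on homology. Since $h(\Sigma)=0$, the connecting map $H_{k+1}(L(\Sigma/\cI))\to H_k(L(\cI))$ is bijective.
By naturality, the connecting map $H_{k+1}(L(\cA_U/\cI))\to H_k(L(\cI))$ is injective. Therefore
$h(\cA_U)=h(\cI)-z^{-1}h(\cQ)=1+z$. \cqd

\section{Hochschild and cyclic homology}\label{global}

For an algebra $A$, let $(\Omega(A),b,B)$ be the mixed complex of noncommutative forms, with $\Omega_0=A$ and
$\Omega_k=A^{\otimes(k+1)}\oplus A^{\otimes k}$ for $k>0$. The two summands contain the forms $a_0\,da_1\cdots da_k$ and $da_1\cdots da_k$. This
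complex defines $HH_*$, $HC_*$ and $HP_*$. The quotient of $(\Omega(A),b)$ by $C(A,A)$ is a shift of $\Br(A,A)$, so these two
complexes are quasi-isomorphic when $A$ is H-unital. A map of nonnegatively graded mixed complexes which is a
quasi-isomorphism for $b$ induces isomorphisms in all three theories (\cite{L}, 2.5 and 5.1).

For $c\in\Omega_1(\cA)$, choose a lift $\tilde c\in\Omega_1(\cB)$ and put $\ind c=-\TR(b\tilde c)$. This extends the definition in \ref{results}.
It does not depend on the lift: by Lemma~\ref{exact}, two lifts differ by an element of $\cR\otimes\cB+\cB\otimes\cR+d\cR$, on which
$\Tr\circ\,b$ vanishes. Clearly $\ind\circ\,b=0$ and $\ind\circ B=0$. Thus
\[
(\res,\ind):\Omega(\cA)\longrightarrow\co\oplus\co[1]
\]
is a map of mixed complexes, where the target has generators in degrees 0 and 1 and zero differentials. A change of
$\TR$ changes $\ind$ by the coboundary of a functional on $\cA$.

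\begin{lem}\label{nonzero}
For every nonempty open $V\subset Y$, the cocycles $\res$ and $\ind$ are nonzero on the homology of $C(\cA,\cA_V)$.
\end{lem}
\pf Let $\varphi(x,\xi)\geq0$ be nonzero, homogeneous of degree zero, and supported in $V$ over a chart in $\dot X$. The symbol
$\varphi|\xi|^{-n}$ has nonzero residue.

Let $\omega\in C^\infty(\re)$ be zero near the origin and one near $+\infty$. Let $\psi$ be a cutoff function in the chart, equal to one near
the $x$-support of $\varphi$, and let $v_j\in C^\infty(X)$ equal $x_j$ near $\supp\psi$. Put $A_j=\op(\varphi\,\omega(|\xi|)\,\xi_j|\xi|^{-n})\,\psi$, and let
$a_j\in\cA_V$ be its class. Euler's identity gives
\[
\sum_j[v_j,A_j]=i\,\op\big(\varphi\,\omega'(|\xi|)\,|\xi|^{1-n}\big)\,\psi .
\]
This operator is regularizing, and its trace is $i(2\pi)^{-n}\int_{S^*X}\varphi\neq0$. So $\sum a_j\otimes v_j$ is a cycle on which $\ind$ does
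not vanish. \cqd

If an open set $V$ is the union of finitely many open sets $U_i$, then the \v Cech complex
\begin{equation}\label{cech}
\cdots\longrightarrow\bigoplus_{i,j}\cA_{U_i\cap U_j}\longrightarrow\bigoplus_i\cA_{U_i}\longrightarrow\cA_V\longrightarrow0
\end{equation}
is exact. Indeed, a cycle has compact support in $V$, and the usual contraction applies, with a partition of unity near
that support quantized by $\Op$.

\begin{pro}\label{contractible}
If $V\subset Y$ is open and contractible, then $(\res,\ind):C(\cA,\cA_V)\to\co\oplus\co[1]$ is a quasi-isomorphism.
\end{pro}
\pf Let ${\mathcal F}^k(V)$ be the algebraic dual of $C_k(\cA,\cA_V)=\cA_V\otimes\cA^{\otimes k}$. The sequence (\ref{cech}) remains exact after
tensoring with $\cA^{\otimes k}$, and every chain over $V$ comes from a relatively compact open subset of $V$. Hence ${\mathcal F}^k$ is a
sheaf on $Y$. It is flabby, because $C_k(\cA,\cA_V)\to C_k(\cA,\cA)$ is injective.

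The global cocycles $\res$ and $\ind$ define a map from the complex of constant sheaves $\co_Y\oplus\co_Y[-1]$ to ${\mathcal F}^\bullet$. The
sets $V$ of Theorem~\ref{local} form a basis of the topology of $Y$. On each of them, $\res$ and $\ind$ are a basis of the
cohomology of ${\mathcal F}^\bullet(V)$, by that theorem and Lemma~\ref{nonzero}. So the map is a quasi-isomorphism of complexes of
sheaves. Taking hypercohomology, we get $H^k(V)\oplus H^{k-1}(V)\simeq H^k({\mathcal F}^\bullet(V))$ for every open $V$. For contractible $V$
this is the dual of our claim. \cqd

Let $\{V_i\}$ be the cover chosen in \ref{results}. Form the mixed complex
\[
\check\Omega(\cA)=\bigoplus_{q\geq0}\ \bigoplus_{I=[i_0,\dots,i_q]}\Omega(\cA_{V_I})[q],
\]
with differentials $\partial+(-1)^qb$ and $(-1)^qB$. There are two maps of mixed complexes
\begin{equation}\label{zigzag}
\Omega(\cA)\ \longleftarrow\ \check\Omega(\cA)\ \longrightarrow\ N_*\oplus N_*[1].
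\end{equation}
The left one adds up the components with $q=0$. The right one applies $(\res,\ind)$ to each component; on its target
$B=0$.

\begin{thm}\label{main}
Both maps in {\em(\ref{zigzag})} are quasi-isomorphisms. They induce the isomorphisms {\em(\ref{answer})} and
{\em(\ref{answer2})}, which are independent of all choices. On Hochschild homology the isomorphism is given by
{\em(\ref{mu})}.
\end{thm}
\pf Since $\cA_{V_I}$ is H-unital, the two inclusions
\[
\Omega(\cA_{V_I})\longleftarrow C(\cA_{V_I},\cA_{V_I})\longrightarrow C(\cA,\cA_{V_I})
\]
are quasi-isomorphisms. They are compatible with $\partial$, $\res$ and $\ind$. So we may replace $\check\Omega(\cA)$ by
$\check C=\bigoplus_IC(\cA,\cA_{V_I})[q]$. The left map is then a quasi-isomorphism by (\ref{cech}), and the right one by
Proposition~\ref{contractible}. The complex $N_*$ is quasi-isomorphic to $H_*(Y)$, and this gives (\ref{answer}) and (\ref{answer2}).
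The construction is compatible with refinements of the cover, and a change of $\TR$ changes the right map by a
homotopy. This proves the independence of choices.

For $a=a_0\otimes\dots\otimes a_k$ and $0\leq q\leq k$, define
\[
\Phi_q(a)=\sum_{I=[i_0,\dots,i_q]}\big(a_0e_{i_0}\cdots a_qe_{i_q}\otimes a_{q+1}\otimes\dots\otimes a_k\big)\,[I]\ \in\ \check C .
\]
Write $b=\sum(-1)^jd_j$. Since $\sum e_i=1$, we have
\begin{align*}
\partial\Phi_q(a)&=\sum_{j<q}(-1)^j\Phi_{q-1}(d_ja)+(-1)^qd_0\Phi_{q-1}(a),\\
(-1)^{q-1}b\Phi_{q-1}(a)&=\sum_{j\geq q}(-1)^j\Phi_{q-1}(d_ja)-(-1)^qd_0\Phi_{q-1}(a).
\end{align*}
So $\Phi=\sum\Phi_q$ is a chain map $C(\cA,\cA)\to\check C$. It is a right inverse of the left map, and its composition with the right
map is (\ref{mu}). \cqd

We denote by $\mu_{\res}$ and $\mu_{\ind}$ also the two components of the isomorphism for $HP_*(\cA)$.

\begin{thm}\label{operators}
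The quotient map identifies $HH_k(\cB)$ with $HH_k(\cA)$ for $k\neq1$, and $HH_1(\cB)$ with $\ker(\ind)\simeq H_1(Y)$. Moreover,
$HC_k(\cB)\simeq\bigoplus_{j\geq0}HH_{k-2j}(\cB)$ and $HP_i(\cB)\simeq\bigoplus_jHH_{i+2j}(\cB)$.
\end{thm}
\pf Let $q\in\cR$ be an idempotent of rank one. The description of $\cR$ by kernels shows that multiplication is an
isomorphism $\cB q\otimes q\cB\to\cR$, and that $\cB q$ and $q\cB$ lie in $\cR$. The resulting right $\cB$-linear section $\cR\to\cR\otimes\cR$ of the
product contracts $\Br(\cR,\cR)$, so $\cR$ is H-unital. Also, $\cR$ is a direct summand of the free bimodule $\cB\otimes\cB$. Hence
$C(\cB,\cR)$ has homology $q\cB q=\co$, in degree zero, and this is detected by $\Tr$.

Consider the exact sequence $0\to C(\cB,\cR)\to C(\cB,\cB)\to C(\cB,\cA)\to0$. By Lemma~\ref{excision}(b), its last term computes
$HH_*(\cA)$. The only connecting map is $-\ind:HH_1(\cA)\to\co$, which is the projection onto $H_0(Y)$ up to sign. This proves
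the first statement.

Now compose $\Omega(\cB)\to\Omega(\cA)$ with (\ref{zigzag}), pass to $H_*(Y)\oplus H_*(Y)[1]$, and discard the summand $H_0(Y)[1]$. By what we
have just shown, the result is a quasi-isomorphism from $\Omega(\cB)$ to a mixed complex with zero differentials. \cqd

A cochain is called {\em continuous} if it is continuous on every step.

\begin{cor}\label{dual}
The continuous Hochschild, cyclic and periodic cyclic cohomology groups of $\cA$ and of $\cB$ are the duals of the
corresponding homology groups.
\end{cor}
\pf Take the Hochschild or the cyclic complex, and divide it by a space of cycles representing its homology, which is
finite-dimensional in each degree. We must show that the continuous dual of the resulting exact complex $C$ is exact.
In any bounded range of degrees, $C$ is an increasing union of Fr\'echet subcomplexes $C^{(i)}$, each closed in the next. By
the Hahn--Banach theorem, their duals form a tower with surjective maps. By Milnor's exact sequence, it suffices to find,
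for each $i$, an $l$ such that every continuous cocycle $f$ on $C^{(l)}$ is a coboundary on $C^{(i)}$.

By Lemma~\ref{exact}, we can choose $i\leq j\leq l$ so that the cycles of $C^{(i)}$ bound in $C^{(j)}$ and those of $C^{(j)}$ bound in $C^{(l)}$.
Denote the differential by $\delta$. Then $\delta c\mapsto f(c)$, for $c\in C^{(j)}$, is well defined on the cycles of $C^{(i)}$. It is continuous by
the open mapping theorem, and any continuous extension of it to $C^{(i)}$ is the required primitive. The periodic case
follows, since the cyclic groups stabilize. \cqd

\begin{cor}\label{examples}
We have $HC_1(\cA)\simeq H_1(X)\oplus\co$. So, if $H_1(X)=0$, every continuous cyclic $1$-cocycle on $\cA$ is cohomologous to a
multiple of the index cocycle. If $X$ is an orientable surface of genus $g$ with $m$ boundary circles, and $q=2g+m-1$,
then $HH_0(\cA),\dots,HH_4(\cA)$ have dimensions $1$, $q+1$, $2q$, $q+1$, $1$.
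\end{cor}
\pf Use (\ref{HY}), and note that $H^k(X)=0$ for $k\geq n$. \cqd

\section{The index theorem}\label{index}

Let $\cA^0=\cA^{0,0}$. The map $\cA^0\to\ak$ has dense image. A matrix over $\cA^0$ which becomes invertible over $\ak$ is elliptic,
and hence already invertible. By the density theorem (\cite{Bo}, Th\'eor\`eme A.2.1), $K_i(\cA^0)\simeq K_i(\ak)$. Connes' Chern
character \cite{C}, followed by the inclusion $\cA^0\subset\cA$, therefore defines
\[
\Ch:K_i(\ak)\longrightarrow HP_i(\cA).
\]
We normalize it so that its lowest component is $\tr e$ for an idempotent $e$, and $\tr(u^{-1}du)$ for an invertible $u$.

The map $\Op$ extends to an embedding of $C(Y)$ in $\ak$, and this embedding induces an isomorphism in K-theory. This is
\cite{MSS2}, Proposition~11 and Theorem~12, and it rests on \cite{MNS}, Corollary~8. We denote the inverse isomorphism by
$\sigma:K_i(\ak)\to K^i(Y)$. We orient $Y$ so that the Atiyah--Singer formula on $\tilde X$, written as the integral of $\ch\cdot\Td$ over
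the cosphere bundle, holds with a plus sign.

Let $\cI^{-N}\subset\cA$ be the space of flat elements of order at most $-N$, and put
\[
\cE=\Op(C^\infty(Y))\oplus\cI^{-1}\subset\cA^0,
\]
with the Fr\'echet topology of the direct sum. Each $\Op f$ is the sum of a multiplication operator and an element of $\cI^0$.
Hence $\Op f\Op f'-\Op(ff')\in\cI^{-1}$. So $\cE$ is an algebra, and the principal symbol gives a linearly split extension
\begin{equation}\label{E}
0\longrightarrow\cI^{-1}\longrightarrow\cE\longrightarrow C^\infty(Y)\longrightarrow0.
\end{equation}
Idempotent and invertible matrices over $C^\infty(Y)$ lift to such matrices over $\cE$, by the usual power series in $\cI^{-1}$. Thus
every $u\in K_i(\ak)$ is represented over $\cE$, with principal symbol representing $\sigma u$. We use such representatives, and
regard $\Ch u$ as a class in $HP_i(\cE)$.

Let $\chi:HP_i(\cE)\to H^{[i]}(Y)$ be induced by the principal symbol and by the map which sends $f_0\,df_1\cdots df_k$ to the
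differential form $\frac1{k!}f_0\,df_1\wedge\dots\wedge df_k$. Let $\chi_k$ be its component of degree $k$. With the usual sign conventions,
\begin{equation}\label{norm}
\chi_k(\Ch u)=(2\pi i)^{\lceil k/2\rceil}\ch_k(\sigma u),
\end{equation}
where $\ch_k$ is the component of degree $k$ of the topological Chern character.

\begin{lem}\label{span}
The map $\chi$ is an isomorphism, and the classes $\Ch u$ span $HP_*(\cE)$.
\end{lem}
\pf Each $\cE/\cI^{-N}$ is a linearly split nilpotent extension of $C^\infty(Y)$. By Goodwillie's theorem (\cite{Go}; for the continuous
version see \cite{Me1}), it has the same periodic cyclic homology as $C^\infty(Y)$. By Connes' theorem \cite{C}, that homology is
$H^*(Y)$. The periodic complex of $\cE$ is the inverse limit of those of the $\cE/\cI^{-N}$, and the maps in this tower are
surjective. So $\chi$ is an isomorphism. The second statement follows from (\ref{norm}), since $\ch:K^*(Y)\otimes\co\to H^*(Y)$ is
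onto. \cqd

\begin{lem}\label{numerical}
For every $c\in HP_*(\cE)$,
\[
\res c=0,\qquad\ind c=\sum_{k\ \mathrm{odd}}(2\pi i)^{-\lceil k/2\rceil}\int_Y\chi_k(c)\,\Td .
\]
\end{lem}
\pf By Lemma~\ref{span}, we may take $c=\Ch u$. We must then show that idempotents over $\cE$ have residue zero, and that
invertibles have index $\int_Y\ch(\sigma u)\Td$. Let $s$ be a section of $\pi$. For $v\in K^i(Y)$, the class $v-\pi^*s^*v$ restricts to zero on
$\bx$. So $K^i(Y)$ is generated by classes pulled back from $X$ and by classes with compact support in $\six$.

A class of the first kind is represented by multiplication by a matrix function on $X$ which is independent of $x_n$ near
the boundary. Its residue or its index is zero. The integral also vanishes, because $H^{2n-1}(X)=0$.

A class of the second kind is represented by a matrix which differs from a constant one by an element supported in
$\six$. We extend it by that constant to $\tilde X$. In the odd case we apply the Atiyah--Singer theorem \cite{AS}. In the even case
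we lift it to a pseudodifferential projection, whose residue is zero by Wodzicki's theorem \cite{W1}. \cqd

\begin{thm}\label{RR}
Formula {\em(\ref{RRf})} holds for all $u\in K_i(\ak)$ and $\alpha\in H^p(Y)$. The constant is $c_p=\pm(2\pi i)^{-\lceil p/2\rceil}$, with a sign which
depends only on $p$, and $c_0=1$.
\end{thm}
\pf The algebra $\cE$ contains the image of $\Op$. So the ideals $\cE_V=\cE\cap\cA_V$ are H-unital and satisfy (\ref{cech}). As in the proof
of Theorem~\ref{main}, $\check\Omega(\cE)\to\Omega(\cE)$ is a quasi-isomorphism.

Represent $\alpha$ by a $p$-cocycle on $N_*$. If $c\in\check\Omega(\cE)$ sits in position $[i_0,\dots,i_q]$, let $\alpha\cap c$ be $\alpha[i_0,\dots,i_p]\,c$, placed in
position $[i_p,\dots,i_q]$; it is zero if $q<p$. This operation commutes with both differentials up to the sign $(-1)^p$, and so
it acts on $HP_*(\cE)$. Directly from (\ref{zigzag}),
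\begin{equation}\label{cap}
\langle\alpha,\mu_{\res}c\rangle=\res(\alpha\cap c),\qquad\langle\alpha,\mu_{\ind}c\rangle=\ind(\alpha\cap c).
\end{equation}

The map $\chi$ comes from a map of $\check\Omega(\cE)$ to the \v Cech--de Rham complex of forms with compact support in the $V_I$, and this
map commutes with $\alpha\,\cap$. In the latter complex, a closed form $\theta$ on $Y$ is represented by the cycle with components
$\pm f_{i_0}df_{i_1}\wedge\dots\wedge df_{i_q}\wedge\theta$, where the sign depends only on $q$. The form $\sum\alpha[i_0,\dots,i_p]f_{i_0}df_{i_1}\wedge\dots\wedge df_{i_p}$
represents $\alpha$ in de Rham cohomology. Hence
\[
\chi(\alpha\cap c)=\pm\,\alpha\,\chi(c),
\]
with a sign which depends only on $p$ and is positive for $p=0$.

We now take $c=\Ch u$ and apply Lemma~\ref{numerical} to $\alpha\cap c$. By (\ref{cap}) and (\ref{norm}), we get $\langle\alpha,\mu_{\res}\Ch u\rangle=0$ and
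\[
\langle\alpha,\mu_{\ind}\Ch u\rangle=\pm\sum_{k\ \mathrm{odd}}(2\pi i)^{\lceil(k-p)/2\rceil-\lceil k/2\rceil}\int_Y\alpha\,\ch_{k-p}(\sigma u)\,\Td .
\]
For odd $k$ the exponent equals $-\lceil p/2\rceil$. \cqd

\begin{cor}\label{image}
For $i=0,1$, the sequence
\[
0\longrightarrow K_i(\ak)\otimes\co\xrightarrow{\ \Ch\ }HP_i(\cA)\xrightarrow{\ \mu_{\res}\ }H_{[i]}(Y)\longrightarrow0
\]
is exact.
\end{cor}
\pf The Todd class is invertible. By Theorem~\ref{RR} and Poincar\'e duality, $\mu_{\ind}\circ\Ch$ is an isomorphism from
$K_i(\ak)\otimes\co$ onto $H_{[i+1]}(Y)$, and $\mu_{\res}\circ\Ch=0$. The claim now follows from (\ref{answer2}). \cqd

\noindent{\footnotesize 2020 Mathematics Subject Classification: 58J42, 19D55 (58J32, 35S15, 19K56).}

\end{document}
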